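\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{Prime regular Hopf algebras of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine noetherian prime Hopf algebra in characteristic zero
which is Artin--Schelter regular of dimension two. With no assumption on
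growth, we prove that $H$ is either a finite module over its center, or
primitive with finitely many primes of height one. If the integral order is
infinite, the classical component is a commutative domain. If it is finite,
then $H$ is finite over its center unless its finite dual is finite
dimensional. We exclude this exception for Hopf algebras with PI reductions,
by lifting projective representations from positive characteristic.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}\label{s0.1}
A prime affine regular Hopf algebra of GK-dimension one is governed by its
homological integral. Lu, Wu and Zhang \cite{LWZ} proved that its integral
order equals its PI-degree and that its classical component is commutative.
The classification was then begun by Brown and Zhang \cite{BZ2} and finished
by Wu, Liu and Ding \cite{WLD}. All this work starts from a polynomial
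identity, which is automatic in GK-dimension one \cite{SSW}.

In dimension two there need be no identity, and the first problem is to
decide when there is one. The available classification results concern
domains of GK-dimension two; see \cite{GZ,WZZ} and the survey \cite{BZ3}.
The main one, due to Goodearl and Zhang, also assumes that
$\Ext^1_H(k,k)\neq0$. For prime algebras, Brown and Zhang
\cite[\S7.4]{BZ2} asked the Hopf version of a question of Small: is a
noetherian prime Hopf algebra of GK-dimension two either PI or primitive?
Bell \cite{Be} proved this dichotomy for affine prime Goldie algebras of
quadratic growth over uncountable fields.

We treat the regular case, measuring dimension homologically. We say that
$H$ satisfies $(\mathbf H)$ if
\begin{quote}
\emph{$H$ is an affine noetherian prime Hopf algebra over an algebraically
closed field $k$ of characteristic $0$, and is AS-regular of global
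dimension two.}
\end{quote}
Nothing is assumed about the growth of $H$, its coradical, its zero divisors,
$\Ext^1_H(k,k)$, or the cardinality of $k$. The Brown--Goodearl conjecture
predicts that the AS condition is automatic; see \cite{Br}.

\subsection{Examples}\label{s0.2}
The enveloping algebra of the nonabelian two-dimensional Lie algebra
satisfies $(\mathbf H)$, as does the quantum Borel algebra of
$\mathfrak{sl}_2$ at a parameter which is not a root of unity. Both are
primitive, with infinite integral order. Tensor products of two algebras
from \cite{BZ2,WLD} satisfy $(\mathbf H)$ and are PI, as are the group
algebras of the plane crystallographic groups. The $(2,3,6)$ triangle group
gives an example which is unimodular, has PI-degree $6$, and has
$\Ext^1_H(k,k)=0$. Thus the integral order no longer determines the
PI-degree. We shall see that it still controls whether an identity exists.

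\subsection{Main theorem}\label{s0.3}
Write $io(H)$ for the integral order, $H^l_0$ for the left classical
component and $H^\circ$ for the finite dual.

\begin{theorem}
Let $H$ satisfy $(\mathbf H)$. Then $H$ is Auslander regular, every proper
prime factor of $H$ is PI of GK-dimension at most one, and exactly one of
the following holds.
\begin{enumerate}
\item[(a)] $io(H)=\infty$. The algebra $H$ is primitive and has finitely
many primes of height one, and $H^l_0$ is a commutative domain whose
fraction field is finitely generated of transcendence degree one.
\item[(b)] $io(H)<\infty$, $H$ is a finite module over its center, and
$\GKdim H=2$.
\item[(c)] $io(H)<\infty$ and $\dim_kH^\circ<\infty$. The algebra $H$ is
primitive and has a least nonzero ideal, which has finite codimension.
\end{enumerate}
In particular, $H$ is either PI or primitive.
\end{theorem}

Thus, when $io(H)$ is finite, infinitely many finite dimensional simple
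modules are enough to force a polynomial identity.

\subsection{The exceptional case}\label{s0.4}
We know no example of type (c). For group algebras its nonexistence follows
from Bowditch's theorem on rational Poincar\'e duality groups of dimension
two \cite{Bo}. To exclude (c) one must construct representations, and we
obtain them from positive characteristic. The following notion is a variant
of one in \cite{EW}.

\begin{definition}
We say that $H$ \emph{has PI reductions} if $H=H_R\otimes_Rk$, where
$R\subseteq k$ is a finitely generated ring and $H_R$ is a flat, finitely
presented Hopf $R$-algebra, such that $H_R/\mathfrak mH_R$ has an infinite
dimensional PI factor for a Zariski dense set of maximal ideals
$\mathfrak m$ of $R$.
\end{definition}

All the examples in (\ref{s0.2}) have PI reductions, including the
primitive ones.

\begin{theorem}
Suppose that $H$ satisfies $(\mathbf H)$ and has PI reductions. Then case
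{\rm(c)} does not occur. Hence $H$ is a finite module over its center if and
only if $io(H)<\infty$.
\end{theorem}

We have not excluded (c) without some extra hypothesis. Nor do we list the
algebras of type (b) or treat non-regular algebras.

\subsection{Methods and layout}\label{s0.5}
After the preliminaries in \S1, we show in \S2 that torsion modules behave
like modules over curves. In \S3 we treat infinite integral order, by
adapting the use of the integral quotient in \cite{LWZ,GZ}.

Finite integral order occupies \S4. We pass to a Calabi--Yau cover and show
that, if $H$ is not PI, its Euler form is positive definite. The ingredients
here have well-known models: Mukai's smoothness theorem \cite{Mu},
Lusztig's dimension count for nilpotent varieties \cite[\S12]{Lu}, and the
local description of 2-Calabi--Yau algebras by quivers \cite{BGV,VdB}. We
prove the versions we need. On the other hand the coproduct shows that the
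Euler form has finite rank, and the two facts together yield (c).

Theorem \ref{s0.4} is proved in \S5. A module in characteristic $p$ need not
lift, but we find one whose obstruction is a scalar, so that its
endomorphism algebra lifts. In \S6 we answer negatively the question in
\cite[\S7.4]{BZ2} whether the center always lies in the classical
component. Open problems are collected in \S7.

\section{General preparations}

\subsection{Standard notation}\label{s1.1}
Throughout \S\S1--5, $H$ satisfies $(\mathbf H)$. Modules are left modules
unless stated otherwise. We write $H^+=\ker\epsilon$ and
$\Delta(h)=h_1\otimes h_2$, and $Q$ is the Goldie quotient ring of $H$. The
antipode $S$ is bijective \cite{Sk}. A character $\gamma$ of $H$ defines a
one-dimensional module $k_\gamma$ and a winding automorphism
$\Xi_\gamma(h)=\gamma(h_1)h_2$. The twist of a module $M$ by an automorphism
$\theta$ is ${}^\theta M$. A \emph{brick} is a finite dimensional module
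whose endomorphisms are scalars.

\subsection{Homological integrals}\label{s1.2}
The right module $\Ext^2_H(k,H)$ is $k_\pi$ for a character $\pi$. The order
of $\pi$ is $io(H)$, and $H^l_0$ is the fixed ring of $\Xi_\pi$. If $V$ is
finite dimensional, then $\Ext^i_H(V,H)=0$ for $i\ne2$. Dualizing a
resolution of $k$ gives
\begin{equation}\label{PD}
\Ext^i_H(k,M)\cong\Tor^H_{2-i}(k_\pi,M).
\end{equation}
By \cite[\S\S4--5]{BZ1}, $H$ is twisted Calabi--Yau of dimension two, with
Nakayama automorphism $\nu=S^2\Xi_\pi$. So $HH_2(H,N)$ is isomorphic to
$HH^0$ of the bimodule $N$ twisted on one side by $\nu^{\pm1}$. By
\cite[Corollary 4.6]{BZ1}, $S^4$ is a product of an inner automorphism and
winding automorphisms of $\pi^{\pm1}$, all of which commute. Hence
\begin{equation}\label{inner}
\text{if $io(H)<\infty$, then some positive power of $\nu$ is inner.}
\end{equation}

\subsection{The PI case}\label{s1.3}
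Suppose that $H$ is PI. Then it is a finite module over its center and
$\GKdim H=2$; see \cite{BG,WZ} or \cite[Theorems 3.3(i) and 3.9(i)]{Br}.
Its integral order is finite by \cite[Theorem 2.3(b)]{BZ2}. So we are in
case (b).

\section{Torsion modules}

In (\ref{s2.1}) and (\ref{s2.2}), $K$ is $k$ or a field of rational
functions over $k$ in finitely many variables, and $\Lambda=H\otimes K$.
This is a prime noetherian $K$-algebra with the properties in (\ref{s1.2}).
Dimensions are taken over $K$, and $E^i(M)=\Ext^i_\Lambda(M,\Lambda)$. The
right-hand versions of the results also hold.

\subsection{The top Ext group}\label{s2.1}
\begin{proposition}
Let $M$ be a finitely generated $\Lambda$-module, with largest finite
dimensional submodule $M_f$. Then $\dim E^2(M)=\dim M_f$. Consequently
$\Lambda$ is Auslander regular.
\end{proposition}

\begin{proof}
We have $E^2(M)^*\cong\Tor_2^\Lambda(\Lambda^*,M)\cong
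HH_2(\Lambda,M\otimes_K\Lambda^*)$. The bimodule $M\otimes_K\Lambda^*$
consists of the linear maps $f:\Lambda\to M$ of finite rank, with
$(afb)(x)=af(bx)$. By (\ref{s1.2}), $E^2(M)^*$ is therefore the space of
such maps satisfying $f(ax)=\theta(a)f(x)$, where $\theta=\nu^{\pm1}$.
Evaluation at $1$ identifies this space with $M_f$.

Submodules of $E^2(M)$ are thus finite dimensional, so have grade at least
two. Since $Q(\Lambda)$ is semisimple, $E^1(M)$ is torsion, so its
submodules have grade at least one.
\end{proof}

\subsection{Descending chains}\label{s2.2}
\begin{lemma}
Let $M$ be a finitely generated torsion $\Lambda$-module. In any descending
chain of submodules $M_n$ of $M$, all but finitely many factors are finite
dimensional. In particular, an injective endomorphism of $M$ has finite
dimensional cokernel.
\end{lemma}

\begin{proof}
Let $N$ be finitely generated and torsion. Then
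$E^1(N)\cong\Hom(N,Q(\Lambda)/\Lambda)$ embeds in a finite sum of copies of
the right module $Q(\Lambda)/\Lambda$. The latter has no nonzero finite
dimensional submodule, because $\Ext^1(V,\Lambda)=0$ for finite dimensional
$V$. So if $E^1(N)$ is finite dimensional, it is zero. In that case
$E^i(N/N_f)=0$ for all $i$, by Proposition \ref{s2.1}, and so $N=N_f$.

The modules $E^1(M/M_n)$ form an ascending chain in the noetherian module
$E^1(M)$. Once it has stabilized, $E^1(M_n/M_{n+1})$ embeds in
$E^2(M/M_n)$, which is finite dimensional. Hence $M_n/M_{n+1}$ is finite
dimensional. For the last claim, take the images of the powers of the
endomorphism.
\end{proof}

\subsection{Factor rings and commutative subalgebras}\label{s2.3}
\begin{proposition}
\begin{enumerate}
\item[(a)] If $P$ is a nonzero prime of $H$, then $H/P$ is PI and
$\GKdim H/P\le1$.
\item[(b)] If $H$ contains two commuting algebraically independent
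elements, then $H$ is PI.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $D=H/P$. If $D$ is algebraic, it is simple artinian, and so is a
matrix algebra over $k$. Otherwise choose $x\in D$ which is not algebraic,
and let $K=k(t)$. Right multiplication by $x-t$ on $D_K=D\otimes K$ is
injective. It is not surjective, since an equation $p(t)(x-t)=g(t)$ with
$0\ne g\in k[t]$ would give $g(x)=0$. By Lemma \ref{s2.2}, its cokernel $V$
is nonzero and finite dimensional over $K$.

Now $x$ has the eigenvalue $t$ on $V$, so $D/\ann_DV$ is infinite
dimensional. But every nonzero ideal of $D$ contains a regular element, and
so has finite codimension by Lemma \ref{s2.2}. Thus $D$ embeds in
$\End_K(V)$, proving (a).

(b) Let $x,y$ be the elements, and let $K=k(s,t)$. Right multiplication by
$y-t$ is an injective endomorphism of the torsion module
$\Lambda/\Lambda(x-s)$. Its cokernel $H\otimes_{k[x,y]}k(x,y)$ is nonzero,
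and is finite dimensional over $K$ by Lemma \ref{s2.2}. Let $V$ be a simple
$\Lambda$-quotient of it. Then $H/\ann_HV$ is prime and PI. It contains
$k[x,y]$, because $x$ and $y$ act on a generator of $V$ as $s$ and $t$. By
(a), $\ann_HV=0$.
\end{proof}

\section{Classification I: $io(H)=\infty$}

In this section $io(H)=\infty$, so $H$ is not PI. Let $G$ be the Zariski
closure of $\langle\pi\rangle$ in the algebraic group of characters of $H$.
Put $\bar H=\mathcal O(G)=H/J$. By Proposition \ref{s2.3}(a), $\dim G=1$.
Thus either $G$ is diagonalizable, or $G=\mathbb G_a\times\mu$ with $\mu$
finite cyclic. The group $G$ acts rationally on $H$ by winding
automorphisms. Its fixed ring is $B:=H^l_0$, a right coideal subalgebra.

The grading of $H$ given by the diagonalizable part of $G$ is strong, by the
argument of \cite[Proposition 2.2]{BZ2}. Indeed, each component $H_\gamma$
is a right coideal containing an element $b$ with $\epsilon(b)=1$, and
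$1=b_1S(b_2)\in H_\gamma H$. Since $\mathbb G_a$ has a fixed vector in every
nonzero rational module, it follows that
\begin{equation}\label{meet}
\text{every nonzero $G$-stable ideal of $H$ has nonzero intersection with $B$.}
\end{equation}
Applying this to $J$ shows that $B\neq k$.

\subsection{The classical component}\label{s3.1}
\begin{proposition}
The algebra $B$ is a commutative domain whose nonzero elements are regular
in $H$. Its fraction field $F$ is finitely generated of transcendence
degree one.
\end{proposition}

\begin{proof}
The module $\bar H$ has no nonzero finite dimensional submodule. By
Proposition \ref{s2.1} it has projective dimension one on each side, so $J$
is projective on each side. Each $J^n/J^{n+1}$ is a Hopf module over
$\bar H$, on either side. It is therefore free on its $G$-invariants, and is
injective as a $G$-module.

By \eqref{PD}, the rank of $J/J^2$ equals
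\[
\dim(k_\pi\otimes_HJ)=\dim\Tor_1^H(k_\pi,\bar H)=\dim\Ext^1_H(k,\bar H).
\]
If $X$ is an extension of $k$ by $\bar H$, then $JX$ is a submodule of
$\bar H$ and an image of the finite dimensional space $J/JH^+$. So $JX=0$.
Hence $\Ext^1_H(k,\bar H)=\Ext^1_{\bar H}(k,\bar H)$, which is
one-dimensional.

Thus $J/J^2=\bar Hy=y\bar H$ for an invariant element $y$. As $J$ is flat,
$J^n/J^{n+1}\cong(J/J^2)^{\otimes n}$ is free on $y^n$ on each side. In
particular these factors are infinite dimensional, so $\bigcap_nJ^n=0$ by
Lemma \ref{s2.2}. Since the factors are injective $G$-modules, the algebra
$(H/J^n)^G$ has associated graded algebra $k[y]/(y^n)$. It is therefore
generated by one element, and so $B$ is commutative. The leading term of a
nonzero element of $B$ is a scalar multiple of a power of $y$, so that
element is regular in $H$. By Proposition \ref{s2.3}(b), $F\subseteq Q$ has
transcendence degree one.

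Choose an affine right coideal subalgebra $B'\subseteq B$ with
$HB'^+=HB^+$, and let $F'$ be its fraction field. The map
\[
H\otimes_{B'}H\longrightarrow (H/HB'^+)\otimes H,\qquad
u\otimes v\mapsto\overline{u_1}\otimes u_2v,
\]
has inverse $\bar u\otimes v\mapsto u_1\otimes S(u_2)v$. For $b\in B$ it
takes the same value on $b\otimes1$ and $1\otimes b$. So these two elements
are equal in $Q\otimes_{F'}Q$, which forces $b\in F'$. Hence $F=F'$.
\end{proof}

By the Krull--Akizuki theorem, $B$ is noetherian of dimension one. Let $C$
be the smooth projective curve with function field $F$.

\subsection{Finite dimensional modules}\label{s3.2}
For a nonzero finite dimensional module $V$, put
$I_V=\bigcap_{\gamma\in G}\Xi_\gamma(\ann V)$. This ideal is $G$-stable. It
is nonzero because $H/I_V$ is PI. So $I_V\cap B\ne0$ by \eqref{meet}.

\begin{lemma}
There is a nonzero $a\in B$ which acts nilpotently on every finite
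dimensional $H$-module, and such that $1-\lambda a$ is a nonunit of $H$ for
some $\lambda\in k$.
\end{lemma}

\begin{proof}
An element of $B$ which is a unit of $H$ is a unit of $B$. Also, a nonzero
$a\in B$ acting nilpotently on $k$ is nonconstant.

\emph{Case 1: $G$ is diagonalizable.} Let $\Gamma$ be its character group.
Each $H_\gamma$ is an invertible $B$-bimodule. So there is an action
$\kappa$ of $\Gamma$ on $B$ with $xb=\kappa_\gamma(b)x$ for
$x\in H_\gamma$. Fix $\gamma\in\Gamma$ of infinite order. Then
$\sigma=\kappa_\gamma$ has infinite order. For otherwise a nonzero
homogeneous element, whose degree has infinite order, would commute with $B$,
contrary to Proposition \ref{s2.3}(b).

The ideal $I_V\cap B$ is $\sigma$-stable. The finitely many maximal ideals
containing it are therefore centers of $\sigma$-periodic points of $C$.
Taking $V=k$ shows that periodic points exist. As $\sigma$ has infinite
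order, $C=\mathbb P^1$ and there are at most two of them. Choose
$0\ne a\in B$ in the corresponding maximal ideals. Then $a$ is nilpotent
modulo every $I_V$.

The algebra $H$ is an affine subalgebra of a crossed product $F*\Gamma$.
Choose as a basis of $F*\Gamma$ ordered monomials in lifts of generators of
$\Gamma$. The structure constants, and the coefficients of generators of
$H$, have poles in only finitely many $\Gamma$-orbits. So the same is true
of $B$. These orbits lie in $\mathbb P^1(k_0)$ for a finitely generated
field $k_0$, and so have infinite complement. Choose $p$ in the complement
with $a(p)\ne0$, and put $\lambda=a(p)^{-1}$.

\emph{Case 2: $G=\mathbb G_a\times\mu$.} The action of $\mathbb G_a$ on
$H'=H^\mu$ is given by a nonzero locally nilpotent derivation $\partial$
with kernel $B$. Choose $T\in H'$ with $0\ne\partial T\in B$. For $b\in B$
we have $\partial[T,b]=[\partial T,b]=0$, so $\delta=[T,-]$ is a derivation
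of $B$. Induction on $\partial$-degree gives
$H'\subseteq\bigoplus_iFT^i\subseteq Q$. By Proposition \ref{s2.3}(b),
$\delta\ne0$. Choose $0\ne a\in\delta(B)$.

The ideal $I_V\cap B$ is $\delta$-stable, and in characteristic zero so are
its minimal primes. They have residue field $k$, so they contain
$\delta(B)$. Hence $a$ is nilpotent modulo $I_V$. Finally, $H'$ is affine
\cite{MS}. So the elements of $B$ are regular away from the finitely many
poles of $\delta$ and of the coefficients of generators of $H'$. We choose
$\lambda$ as before.
\end{proof}

\subsection{Prime ideals}\label{s3.3}
\begin{theorem}
If $io(H)=\infty$, then $H$ is primitive and has finitely many primes of
height one.
\end{theorem}

\begin{proof}
Let $a$ and $\lambda$ be as in Lemma \ref{s3.2}. A simple quotient of
$H/H(1-\lambda a)$ contains an eigenvector of $a$ with nonzero eigenvalue,
so it is infinite dimensional. Proper prime factors of $H$ are affine and
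PI, so their simple modules are finite dimensional. Hence this module is
faithful.

Let $P_1,P_2,\dots$ be distinct primes with $\GKdim H/P_i=1$. Each $H/P_i$
is a subdirect product of matrix algebras over $k$ of bounded size, so $a$
is nilpotent modulo $P_i$. Put $N_n=Ha+(P_1\cap\dots\cap P_n)$. Tensoring
$N_{n-1}/N_n$ with the quotient ring of $H/(P_1\cap\dots\cap P_n)$ gives
$Q(H/P_n)/Q(H/P_n)a$, which is nonzero. So $N_{n-1}/N_n$ is infinite
dimensional. Since $H/Ha$ is torsion, Lemma \ref{s2.2} shows that there are
only finitely many $P_i$.

It remains to show that every finite dimensional simple module $V$ is killed
by some $P_i$. It is killed by a prime $P$ minimal over $I_V$. The identity
component $G^\circ$ is divisible, so it fixes $P$. Thus $P$ kills
$k_\gamma\otimes V$ for all $\gamma\in G^\circ$. These modules fall into
infinitely many isomorphism classes, since $k_\gamma\otimes V\cong V$
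implies that $k_\gamma$ embeds in $V\otimes V^*$. So $\GKdim H/P=1$.
\end{proof}

\section{Classification II: $io(H)<\infty$}

In this section $io(H)<\infty$ and $H$ is \emph{not} PI. We prove that case
(c) holds.

\subsection{A Calabi--Yau cover}\label{s4.1}
By \eqref{inner}, $\nu^n$ is conjugation by a unit $u$ for some $n\ge1$. The
units $\nu^i(u)$ differ by central factors. Replacing $u$ by
$u\nu(u)\cdots\nu^{n-1}(u)$ and $n$ by $n^2$, we may assume that
$\nu(u)=u$. By the theorem of Goodman and Kr\"ahmer \cite{GK},
$\tilde A=H[x^{\pm1};\nu]$ is Calabi--Yau of dimension three. The element
$u^{-1}x^n-1$ is central and regular. Put
\[
A=\tilde A/(u^{-1}x^n-1)=\bigoplus_{i=0}^{n-1}Hx^i.
\]
This is a crossed product of $H$ by a finite cyclic group, so it is affine
and noetherian of global dimension two.

Let $X$ be a finite dimensional $A$-module. Then
$\RHom_{\tilde A}(X,\tilde A)\cong X^*[-3]$ naturally in $X$. So Rees' lemma
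gives
\begin{equation}\label{dual}
\RHom_A(X,A)\cong X^*[-2].
\end{equation}
Hence, naturally in finite dimensional $X$ and $Y$,
\begin{equation}\label{serre}
\Ext^i_A(X,Y)\cong\Ext_A^{2-i}(Y,X)^*.
\end{equation}
The Euler form $\chi(X,Y)=\sum_i(-1)^i\dim\Ext^i_A(X,Y)$ is therefore
symmetric. It depends only on composition factors. Write $\Rep_N$ for the
scheme of $A$-module structures on $k^N$.

\subsection{Deformations of bricks}\label{s4.2}
\begin{lemma}
Let $X$ be a brick of dimension $N$. Then $X$ is unobstructed, so $\Rep_N$
is smooth at $X$ of dimension
\[
N^2-1+\dim\Ext^1_A(X,X)=N^2+1-\chi(X,X).
\]
\end{lemma}

\begin{proof}
We use the $T^1$-lifting theorem of Ran and Kawamata \cite{FM}. In
characteristic zero, it suffices to show that
$\Ext^1_{A\otimes R}(X_R,X_R)$ commutes with passage to quotients of $R$,
for every flat deformation $X_R$ of $X$ over $R=k[t]/(t^m)$.

The groups $\Ext^i_{A\otimes R}(X_R,X_R)$ are the cohomology of a complex of
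finite free $R$-modules in degrees $0,1,2$. As $X$ is a brick, the group in
degree $0$ is $R$. Since $R\cong R^*$, \eqref{dual} identifies the group in
degree $2$ with $X_R^*\otimes_{A\otimes R}X_R$. The linear dual of this is
$\End_{A\otimes R}(X_R)=R$. So the cohomology in degrees $0$ and $2$ is
free. As $R$ is self-injective, the complex splits, and its cohomology
commutes with base change.
\end{proof}

\subsection{Rigidity}\label{s4.3}
\begin{proposition}
\begin{enumerate}
\item[(a)] If $L$ is a finite dimensional simple $A$-module, then
$\Ext^1_A(L,L)=0$.
\item[(b)] If $X$ is a brick, then $\chi(X,X)\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $P$ be a prime of $A$ with $A/P$ PI. Then $P\cap H$ is a finite
intersection of primes of $H$, which are nonzero since $H$ is not PI. So
$\GKdim A/P\le1$ by Proposition \ref{s2.3}(a). It follows from \cite{SSW}
that the simple modules of a given dimension $N$ form a family of dimension
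at most one. That is, their locus in $\Rep_N$ has dimension at most $N^2$.
By Lemma \ref{s4.2}, $\dim\Ext^1_A(L,L)\le1$.

Suppose that $\Ext^1_A(L,L)=k\xi\ne0$, and let $Y$ be the extension given by
$\xi$. In the exact sequence
\[
\Ext^1(L,L)\xrightarrow{\ \xi\ }\Ext^2(L,L)\to\Ext^2(L,Y)\to\Ext^2(L,L)\to0,
\]
the last three spaces are one-dimensional by \eqref{serre}. So $\xi^2\ne0$.
But $\xi^2$ is the obstruction to extending $\xi$ to second order, contrary
to Lemma \ref{s4.2}.

(b) By (a), the orbits of simple modules are open, so there are finitely
many simple modules of each dimension. The class $\alpha$ of a module in the
Grothendieck group is therefore locally constant on $\Rep_N$. We claim that
the locus $\Rep_\alpha$ of modules of class $\alpha$ satisfies
\begin{equation}\label{lag}
\dim\Rep_\alpha\le N^2-\tfrac12\chi(\alpha,\alpha).
\end{equation}

We use induction on $N$. For $N>0$, $\Rep_\alpha$ is covered by finitely
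many constructible sets on which $\dim\Hom(X,L)=e\geq1$, for a fixed simple
module $L$ and integer $e$. Such an $X$ has a canonical submodule $Y$ with
$X/Y\cong L^e$. By (a), $\Hom(Y,L)=0$, so $\Ext^2(L,Y)=0$. Put $a=\dim Y$
and $b=N-a$. The module $X$ is determined by the following data:
\begin{itemize}
\item the subspace $Y$, with $ab$ parameters;
\item the module structure on $Y$, with at most $a^2-\frac12\chi(Y,Y)$
parameters;
\item the module structure on $X/Y$, with $b^2-e^2$ parameters;
\item an extension cocycle, lying in a space of dimension $ab-e\chi(L,Y)$.
\end{itemize}
Since $\chi(L,L)=2$, these numbers sum to $N^2-\frac12\chi(X,X)$, proving
\eqref{lag}. For a brick, comparison of \eqref{lag} with Lemma \ref{s4.2}
gives $\chi(X,X)\ge2$.
\end{proof}

\subsection{The Euler form}\label{s4.4}
\begin{proposition}
\begin{enumerate}
\item[(a)] The form $\chi$ is positive definite on the Grothendieck group of
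finite dimensional $A$-modules.
\item[(b)] The Euler form $\chi_H$ on finite dimensional $H$-modules has
finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $L_1,\dots,L_r$ be distinct finite dimensional simple modules. They
generate a Serre subcategory $\mathcal C$, which is the category of
nilpotent representations of their Ext-quiver subject to relations. Since
$\Ext^2_{\mathcal C}$ embeds in $\Ext^2_A$, the minimal number of relations
between the vertices $i$ and $j$ is at most
$\dim\Ext^2_A(L_i,L_j)=\delta_{ij}$. So the relations may be taken to be
(possibly infinite) linear combinations of oriented cycles.

The quiver is symmetric by \eqref{serre}, and has no loops by Proposition
\ref{s4.3}(a). Delete the arrows $i\to j$ with $i>j$, leaving an acyclic
quiver $\Omega$. All representations of $\Omega$ satisfy the relations, so
they form a full subcategory of $\mathcal C$. Moreover $\chi(X,X)$ is twice
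the Tits form of $\Omega$. If this form is not positive definite, then
$\Omega$ contains a Euclidean subquiver. That subquiver has a brick $X$
whose dimension vector is its minimal imaginary root. Then
$\chi(X,X)\le0$, contradicting Proposition \ref{s4.3}(b).

(b) Resolve $k$ by projective modules $H^{n_i}e_i$, $0\le i\le2$, where the
$e_i$ are idempotent matrices over $H$. Put
$r=\sum_i(-1)^i\tr e_i\in H$. If $M$ is finite dimensional, then
$\dim\Hom_H(H^{n_i}e_i,M)$ is the trace of the element $\tr e_i$ on $M$.
Since $\Ext^*_H(V,W)\cong\Ext^*_H(k,W\otimes V^*)$, we obtain
\[
\chi_H(V,W)=\tr(r\,|\,W\otimes V^*)=\tr(r_1|W)\,\tr(S(r_2)|V).
\]
The tensor $\Delta(r)$ has finite rank and $k$ has characteristic zero, so
(b) follows.
\end{proof}

\subsection{Proof of the main theorem}\label{s4.5}
Let $V_1,\dots,V_r$ be finite dimensional simple $H$-modules in distinct
$\nu$-orbits. The modules $A\otimes_HV_i$ have no composition factors in
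common, so their classes are linearly independent. By Proposition
\ref{s4.4}(a), the matrix with entries
\[
\chi(A\otimes_HV_i,A\otimes_HV_j)=\chi_H\bigl(V_i,(A\otimes_HV_j)|_H\bigr)
\]
has rank $r$. So $r$ is bounded, by Proposition \ref{s4.4}(b). Thus $H$, and
therefore $A$, has only finitely many finite dimensional simple modules.

If $X$ is a cyclic finite dimensional $A$-module, then
\[
\chi(X,X)\le2\dim\End_A(X)\le2\dim X.
\]
The left side is a positive definite quadratic form on a lattice of finite
rank, and the right side is linear. So $\dim X$ is bounded. Therefore $A$
has a least ideal of finite codimension. Every finite dimensional $H$-module
embeds in a finite dimensional $A$-module, so $H$ also has a least ideal $I$
of finite codimension. In other words, $\dim H^\circ<\infty$.

An affine prime PI algebra of GK-dimension one has infinitely many finite
dimensional simple modules. So, by Proposition \ref{s2.3}(a), every nonzero
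prime of $H$ has finite codimension. As $H$ is noetherian, the same holds
for every nonzero ideal. Thus $I$ is the least nonzero ideal, and $I=I^2$. A
simple quotient of the left module $I$ is not killed by $I$, so is faithful.
This gives (c).

Together with (\ref{s1.3}), Propositions \ref{s2.1}, \ref{s2.3} and
\ref{s3.1}, and Theorem \ref{s3.3}, this proves Theorem \ref{s0.3}. Cases
(b) and (c) are disjoint because an infinite dimensional affine PI algebra
is not primitive. \qed

\begin{remark}
Case (c) cannot occur if all finitely generated projective $H$-modules are
stably free. For then $\chi_H(V,W)$ is $\dim V\dim W$ times the alternating
sum of the ranks in a resolution of $k$. That sum is zero because $k$ is
torsion, contradicting the first paragraph above.
\end{remark}

\section{Lifting from positive characteristic}

We now prove Theorem \ref{s0.4}. Suppose, for a contradiction, that $H$ has
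PI reductions and is of type (c). Let $I=I^2$ be its least nonzero ideal,
let $\Sigma$ be a finite set generating $I$, and put $d=\dim H/I$.

\subsection{Choice of a reduction}\label{s5.1}
Enlarging $R$ to another finitely generated subring of $k$ preserves the
conditions of Definition \ref{s0.4}; for density, use Chevalley's theorem.
So we may assume that $R$ is smooth over $\mathbb Z$ and that the following
hold.
\begin{enumerate}
\item[(i)] The maps $\pi$ and $\nu^{\pm1}$ are defined over $R$, and
$\Sigma\subseteq H_R$. The ideal $I_R$ generated by $\Sigma$ is idempotent
and $\nu$-stable, and $H_R/I_R$ is spanned over $R$ by $d$ elements.
\item[(ii)] For every field $K$ over $R$, the set $\Sigma$ kills each
$H_R\otimes_RK$-module of dimension $m$ with $m^2\le d$. If $R\to K$ is
injective, it kills all finite dimensional left and right modules.
\item[(iii)] For every field $K$ over $R$ and every $H_R\otimes_RK$-module
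$M$, the group $\Ext^2(K,M)$ embeds in $K_\pi\otimes_{H_R\otimes K}M$.
\end{enumerate}

Condition (i) involves only finitely many equations. For (ii), the scheme of
$m$-dimensional representations is of finite type over $R$. The matrix
entries of $\Sigma$ vanish at its $k$-points, so they are nilpotent on its
generic fiber. For finitely many $m$ this remains true over a localization
of $R$.

For (iii), a presentation with $g$ generators and $s$ relations gives a
complex $H_R^s\xrightarrow{\partial}H_R^g\to H_R\to R\to0$, which is exact
over every field. Over $k$ the image of $\partial$ is projective. So there
is an idempotent endomorphism $e$ of $H^s$ with $\partial e=\partial$, whose
image $P$ is mapped isomorphically onto that of $\partial$. The cokernel of
the dual map $(H^g)^\vee\to P^\vee$ is $k_\pi$. The idempotent and this
description of the cokernel descend to a suitable $R$. Over $K$, the second
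syzygy of the trivial module is then a quotient of $P\otimes_RK$. Hence
$\Ext^2(K,M)$ embeds in the cokernel of $M^g\to\Hom(P\otimes_RK,M)$, which
gives (iii).

Choose a maximal ideal $\mathfrak m$ as in Definition \ref{s0.4}. Let
$\kappa$ be the algebraic closure of $R/\mathfrak m$, of characteristic $p$,
and let $W$ be its ring of Witt vectors. The map $R\to\kappa$ lifts to an
injection $R\to W$: choose local coordinates on the smooth ring $R$, and
send them to algebraically independent lifts of their values. Put
$H_\kappa=H_R\otimes_R\kappa$.

In the rest of this section, $H_\kappa$-modules are finite dimensional. Call
one \emph{small} if $\Sigma$ kills it. By (i), small modules are closed
under extensions and under twisting by $\nu^{\pm1}$. For a module $Y$,
$\End_\kappa(Y)$ has left and right adjoint actions
\[
h\cdot a=h_1aS(h_2),\qquad a\triangleleft h=S(h_1)ah_2.
\]

\subsection{A module with scalar obstruction}\label{s5.2}
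\begin{lemma}
There is an $H_\kappa$-module $Y$ with a simple submodule $L$ which is not
small, such that $\Ext^2(\kappa,\End_\kappa(Y)/\kappa)=0$ for the left
adjoint action.
\end{lemma}

\begin{proof}
We first show that some module with simple top $\kappa$ is not small.
Otherwise all such modules have dimension at most $d$. One of maximal
dimension, say $P$, is then projective among finite dimensional modules.
Indeed, given a surjection onto $P$, a minimal submodule mapping onto $P$
has top $\kappa$, so maps isomorphically. For any simple $V$, the module
$P\otimes V$ is likewise projective, and maps onto $V$. So the modules with
top $V$ have bounded dimension.

However, $H_\kappa$ has an infinite dimensional prime PI factor. By the
Artin--Procesi theorem, a central localization of it is Azumaya over an
affine domain of positive dimension. Thickening a closed point gives modules
of unbounded dimension with a fixed simple top. This is a contradiction.

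Let $X$ have minimal dimension among the modules with top $\kappa$ which are
not small. All its proper quotients are small. So its socle $L$ is simple,
and $L$ is not small. Let $X'\supseteq L$ be the maximal submodule of $X$,
and let $Y$ be $X$ or $X'$. The module ${}^\nu Y$ has no nonzero small
submodule, while $Y/L$ is small. Hence every nonzero map $Y\to{}^\nu Y$ is
injective on $L$. It follows that such a map is bijective, and that
$\dim\Hom(Y,{}^\nu Y)\le1$.

By (iii), it suffices to choose $Y$ so that there is no nonzero functional
$\phi$ on $\End_\kappa(Y)$ with $\phi(1)=0$ and
$\phi(h\cdot a)=\pi(h)\phi(a)$. Write $\phi(a)=\tr(fa)$. The second
condition says that $S(h_2)fh_1=\pi(h)f$, whence
\[
fh=S^2(h_3)S(h_2)fh_1=\nu(h)f .
\]
So we need $\Hom(Y,{}^\nu Y)$ to contain no nonzero map of trace zero.

If $\Hom(X,{}^\nu X)=0$, take $Y=X$. Otherwise this space is spanned by a
bijection $f$. Then $f$ preserves $X'$, its restriction spans
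$\Hom(X',{}^\nu X')$, and it acts on the line $X/X'$ by a nonzero scalar.
Hence $\tr(f|X)\ne\tr(f|X')$. One of these traces is nonzero, and we choose
$Y$ accordingly.
\end{proof}

\subsection{Lifting the adjoint action}\label{s5.3}
\begin{lemma}
Let $Y$ be an $H_\kappa$-module of dimension $m$ with
$\Ext^2(\kappa,\End_\kappa(Y)/\kappa)=0$. Then the right adjoint action on
$\End_\kappa(Y)$ lifts to a right $H_R\otimes_RW$-module structure on
$M_m(W)$.
\end{lemma}

\begin{proof}
Put $W_n=W/p^nW$ and $H_n=H_R\otimes_RW_n$. By flatness, $H_n$ is free over
$W_n$. We construct compatible linear maps $u:H_n\to M_m(W_n)$ which lift
the representation $Y$, such that
\[
\sigma(h,l)=u(h_1)u(l_1)u^{-1}(h_2l_2)
\]
takes scalar values. Here $u^{-1}$ is the convolution inverse, which exists
because it exists modulo $p$. For $n=1$ we have
$\sigma=\epsilon\otimes\epsilon$.

Given $u$ on $H_n$, lift it linearly to $H_{n+1}$. Associativity gives
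\[
\bigl(h_1\cdot\sigma(l_1,q_1)\bigr)\,\sigma(h_2,l_2q_2)
=\sigma(h_1,l_1)\,\sigma(h_2l_2,q),
\]
where $h\cdot a=u(h_1)au^{-1}(h_2)$. Write $\sigma=\sigma_0+p^nc$ with
$\sigma_0$ scalar valued. Then $\sigma_0\equiv\epsilon\otimes\epsilon$
modulo $p$. Reading the identity modulo scalar matrices, we obtain
\[
h\cdot c(l,q)-c(hl,q)+c(h,lq)-c(h,l)\epsilon(q)=0
\]
in $\End_\kappa(Y)/\kappa$. So $c$ defines a class in
$\Ext^2(\kappa,\End_\kappa(Y)/\kappa)=0$. Replacing $u$ by the convolution
product $(\epsilon+p^n\theta)*u$ changes $c$ by the coboundary of $\theta$.
We can therefore make $\sigma$ scalar valued on $H_{n+1}$.

In the limit we obtain $u:H_R\to M_m(W)$ with
$u(h)u(l)=\sigma(h_1,l_1)u(h_2l_2)$ and $\sigma$ scalar valued. Put
$a\triangleleft h=u^{-1}(h_1)au(h_2)$; this is the Miyashita--Ulbrich action.
Then
\[
(a\triangleleft h)\triangleleft l
=u^{-1}(h_1l_1)\,\sigma^{-1}(h_2,l_2)\,a\,\sigma(h_3,l_3)\,u(h_4l_4)
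=a\triangleleft(hl).
\]
Also $1$ acts by an invertible idempotent, that is, by the identity.
\end{proof}

\subsection{Proof of Theorem \ref{s0.4}}\label{s5.4}
Take $L\subseteq Y$ from Lemma \ref{s5.2}. By Lemma \ref{s5.3} and (ii),
$\Sigma$ kills the right adjoint module $\End_\kappa(Y)$. So it kills the
subquotient $E=\End_\kappa(L)$. Hence the operators
$a\mapsto a\triangleleft h$ on $E$ span a space of dimension at most $d$.

Let $\ell=\dim L$. As $L$ is simple, $H_\kappa$ maps onto $E$. So the
operators $a\mapsto bah$, for $b\in E$ and $h\in H_\kappa$, span
$\End_\kappa(E)$, which has dimension $\ell^4$. But
$bah=bh_1(a\triangleleft h_2)$, so their span has dimension at most
$\ell^2d$. Thus $\ell^2\le d$. By (ii), $L$ is small, which is a
contradiction. \qed

\section{The center}

For a prime regular Hopf algebra of GK-dimension one, the center lies in the
classical component \cite[Lemma 5.2]{BZ2}. Brown and Zhang asked whether this
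holds for every noetherian AS-Gorenstein Hopf algebra. It already fails
under $(\mathbf H)$.

\begin{example}
Let $q$ be a primitive $n$th root of unity, with $n\ge3$. Let $H$ be
generated by $g,x,y$ with relations
\[
g^n=1,\qquad gx=q^{-2}xg,\qquad gy=qyg,\qquad xy=q^2yx.
\]
This is a Hopf algebra with $g$ group-like and
\[
\Delta(x)=x\otimes1+g^2\otimes x,\qquad\Delta(y)=y\otimes1+g\otimes y.
\]
It is the skew group algebra of a finite group over a quantum plane, so it
is affine, noetherian and AS-regular of dimension two. Inverting $x$ and $y$
gives a twisted group algebra of $\mathbb Z^2\times\mathbb Z/n$ in which no
nontrivial power of $g$ is central. So $H$ is prime.

The element $g$ acts on $kx+ky$ with determinant $q^{-1}$. The Koszul
resolution therefore gives $\pi(g)=q^{\pm1}$ and $\pi(x)=\pi(y)=0$. The
relations show that $z=xy^2g^{-2}$ is central. But
\[
\Xi_\pi(z)=\pi(g)^{2+2-2}z=q^{\pm2}z\ne z,
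\]
so $z\notin H^l_0$. If we omit the relation $g^n=1$ and invert $g$, the same
element gives a counterexample which is a domain of dimension three.
\end{example}

\section{Questions}

\subsection{The exceptional case}
\begin{question}
Does case (c) of Theorem \ref{s0.3} ever occur?
\end{question}

Theorem \ref{s0.4} ties this to another question from \cite[\S7.4]{BZ2}:
is a noetherian Hopf algebra of GK-dimension two in positive characteristic
always PI? As stated, the answer is no, because the parameter of a quantum
Borel algebra can be transcendental over $\mathbb F_p$. What matters here is
the case of the field $\overline{\mathbb F}_p$. A positive answer there
would exclude (c) for every $H$ having a flat, finitely presented model whose
closed fibers are noetherian of GK-dimension two.

\subsection{Regularity}
Our proofs use finite global dimension both to construct the Euler form and
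to control obstructions.

\begin{question}
Does the trichotomy hold for prime affine noetherian Hopf algebras which are
AS-Gorenstein of dimension two, once the claim about $H^l_0$ is dropped?
\end{question}

\subsection{Classification}
\begin{question}
What are the Hopf algebras of type (b)? Is there a list extending those of
\cite{BZ2,WLD}?
\end{question}

\end{document}
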